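\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\calclayout

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{conj*}{Conjecture}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\frakD}{\mathfrak{D}}
\DeclareMathOperator{\Aut}{Aut}

\title{Log-concavity of rank-2 cluster scattering coefficients via Hodge bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The wall-function coefficients $\tau(i,j)$ of a rank-2 cluster scattering diagram are polynomials in three parameters $b,c,g$. We determine the sign of every coefficient of these polynomials, and we show that the part linear in $g$, which determines the rest, is log-concave in a strong two-variable sense. For coprime $i$ and $j$ this proves the log-concavity conjecture of Elgin--Reading--Stella in the monomial basis. The proof expresses the coefficients as limits of Chern numbers of nef vector bundles.
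\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background and motivation}

For positive integers $b$ and $c$, the cluster scattering diagram $\frakD_{(b,c)}$ of \cite{GHKK} is the consistent completion of two lines carrying the functions $1+x_1^b$ and $1+x_2^c$. For $i,j\geq1$, let $\tau(i,j)=\tau^{b,c}(i,j)$ be the coefficient of $x_1^{ib}x_2^{jc}$ in the wall-function on the ray $\mathbb{R}_{\leq0}(ib,jc)$. When $i$ and $j$ are coprime, $\tau^{b,b}(i,j)$ is the Euler characteristic of the moduli space of stable representations of the $b$-Kronecker quiver with dimension vector $(i,j)$; see \cite[Section 9.3]{BLMMR}.

Throughout, we write $k=\gcd(i,j)$, $(i,j)=(kd,ke)$ and $g=\gcd(db,ec)$. Elgin, Reading and Stella \cite{ERS} made eighteen conjectures on the dependence of $\tau(i,j)$ on $b$, $c$ and $g$. Most were proved by Burcroff, Lee, Mou, Musiker and Reineke \cite{BLMMR} and by Akagi \cite{Ak}; see also \cite{GL}. By the main theorem of \cite[Theorem 1.2]{BLMMR},
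\[
\tau(i,j)=\sum_{n=1}^k\tau(i,j;n)\,g^n,\qquad \tau(i,j;n)\in\mathbb{Q}[b,c],
\]
where $\tau(i,j;n)$ has leading term $c^{i-n}b^{j-n}$ with positive coefficient, and
\begin{equation}\label{eq:conv}
\tau(kd,ke;n)=\frac1{n!}\sum_{k_1+\dots+k_n=k}\tau(k_1d,k_1e;1)\cdots\tau(k_nd,k_ne;1).
\end{equation}
So everything is determined by the polynomials $\tau(i,j;1)$. This paper is about their lower-order coefficients.

\subsection{Elgin--Reading--Stella's log-concavity conjecture}

One of the conjectures left open in \cite{BLMMR} concerns the case $b=c$, in which $g=b$.

\begin{conj*}[{\cite[Conjecture 12]{ERS}}]
The polynomial $\tau^{b,b}(i,j)$ has unimodal log-concave coefficients.
\end{conj*}

The statement does not name a basis. It can be read in the monomial basis, with unimodality referring to absolute values. It can also be read in the basis $\binom b0,\binom b1,\dots$ of the preceding conjecture in \cite{ERS}, where Akagi \cite[Proposition 4.3]{Ak} proved positivity. The title of a preprint of Tang \cite{Ta}, which we know only through its citation in \cite{DZ}, points to the second reading. We treat the first.

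\subsection{Main results}

\begin{thm}\label{thm:main}
Let $i,j\geq1$ be arbitrary.
\begin{enumerate}
\item For $1\leq n\leq k$, the monomial $c^pb^q$ occurs in $\tau(i,j;n)$ if and only if $0\leq p\leq i-n$ and $0\leq q\leq j-n$. Its coefficient then has sign $(-1)^{i+j-p-q}$.
\item Write $\tau(i,j;1)=\sum_{p,q}(-1)^{i+j-p-q}\kappa_{p,q}\,c^pb^q$. For $p,q\geq0$ with $p+q\geq2$, the matrix
\begin{equation}\label{eq:matrix}
\begin{pmatrix}
\kappa_{p-2,q}&\kappa_{p-1,q-1}&\kappa_{p-1,q}\\
\kappa_{p-1,q-1}&\kappa_{p,q-2}&\kappa_{p,q-1}\\
\kappa_{p-1,q}&\kappa_{p,q-1}&\kappa_{p,q}
\end{pmatrix}
\end{equation}
has at most one positive eigenvalue. In particular, the array $(\kappa_{p,q})$ is log-concave along its rows, columns and antidiagonals.
\item For all real $\beta,\beta'>0$, the sequence $l\mapsto\sum_{p+q=l}\kappa_{p,q}\,\beta^p\beta'^q$ is log-concave.
\end{enumerate}
\end{thm}

Parts (1) and (2) say that the homogenization of $\sum\kappa_{p,q}c^pb^q$ is \emph{dually Lorentzian} in the sense of \cite{RSW}; compare \cite{BH,Al}. Part (1) follows quickly from a formula of Gross--Pandharipande--Siebert \cite{GPS}, and a related expansion for Kronecker moduli appears in \cite{Ok}. The substance of the theorem lies in (2) and (3).

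If $k=1$, then $\tau(i,j)=g\,\tau(i,j;1)$. Taking $\beta=\beta'=1$ gives the following.

\begin{thm}\label{thm:coprime}
If $\gcd(i,j)=1$, then
\[
\tau^{b,b}(i,j)=\sum_{l=1}^{i+j-1}(-1)^{i+j-1-l}a_l\,b^l
\]
with all $a_l>0$ and $a_l^2\geq a_{l-1}a_{l+1}$ for $1<l<i+j-1$. In particular, $(a_l)$ is unimodal.
\end{thm}

Thus the Euler characteristic of a fine Kronecker moduli space, as a polynomial in the number of arrows, has coefficients that are log-concave and alternate in sign.

\begin{rem}
We do not prove the conjecture in full. For $k>1$, Theorem~\ref{thm:main} gives log-concavity for the part of $\tau(i,j)$ linear in $g$, but not for $\tau^{b,b}(i,j)$ itself. We make no claim about the binomial basis.
\end{rem}

The strategy follows Huh's proof of log-concavity for chromatic polynomials \cite{Huh}: we realize the coefficients as intersection numbers and apply a Hodge index theorem, here the one of Ross--Toma for vector bundles \cite{RT}. Section~\ref{sec:curves} writes $\kappa_{p,q}$ as a weighted count of rational curves. Section~\ref{sec:hodge} constructs two nef bundles from cyclic covers of $\PP^1$. Such bundles are familiar from Hurwitz theory \cite{JPT} and from the study of $\overline M_{0,n}$ \cite{Fe}. Section~\ref{sec:zeros} identifies their Chern numbers with the curve counts, and Section~\ref{sec:proof} finishes the proof. We work over $\C$.

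\section{Wall-functions via rational curves}\label{sec:curves}

Let $U_{\ell,\ell'}$ be the space of distinct points $\xi_1,\dots,\xi_\ell,\eta_1,\dots,\eta_{\ell'}\in\C$ modulo affine transformations, and put
\[
\mathbb{T}_{\ell,\ell'}=(\C^*)^\ell/\C^*\times(\C^*)^{\ell'}/\C^*.
\]
Both have dimension $\ell+\ell'-2$.

\begin{defn}
For $\mu\in\mathbb{Z}_{>0}^\ell$ and $\nu\in\mathbb{Z}_{>0}^{\ell'}$, let $P(t)=\prod_a(t-\xi_a)^{\mu_a}$ and $Q(t)=\prod_r(t-\eta_r)^{\nu_r}$. Define $N(\mu,\nu)$ to be the degree of the map
\[
\Phi_{\mu,\nu}\colon U_{\ell,\ell'}\to\mathbb{T}_{\ell,\ell'},\qquad
(\xi,\eta)\mapsto\big([Q(\xi_a)]_a,\,[P(\eta_r)]_r\big).
\]
\end{defn}

After rescaling $P$ and $Q$, a general fiber consists of the marked rational curves $t\mapsto(P(t),Q(t))$ with one place at infinity that meet the two axes at prescribed general points with contact orders $\mu$ and $\nu$. So $N(\mu,\nu)$ is the number $N^{\mathrm{hol}}$ of \cite[Section 3]{GPS}.

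\begin{thm}[{\cite[Theorems 2.8 and 3.4]{GPS}}]\label{thm:GPS}
Consider the consistent completion of two lines with functions $\exp\sum_wp_wx_1^w$ and $\exp\sum_wp'_wx_2^w$. The coefficient of $x_1^ix_2^j$ in the logarithm of its wall-function on $\mathbb{R}_{\leq0}(i,j)$ is
\[
k\sum_{\mu\vdash i}\sum_{\nu\vdash j}\frac{N(\mu,\nu)}{|\Aut\mu|\,|\Aut\nu|}\prod_ap_{\mu_a}\prod_rp'_{\nu_r}.
\]
\end{thm}

For a set partition $\pi$, let $\mu_\pi$ be its tuple of block sizes and put $\varpi(\pi)=\prod_{B\in\pi}(|B|-1)!$. We write $[i]=\{1,\dots,i\}$.

\begin{cor}\label{cor:kappa}
We have
\[
\kappa_{p,q}=\frac{k}{i!\,j!}\sum_{\pi,\pi'}\varpi(\pi)\varpi(\pi')\,N(\mu_\pi,\mu_{\pi'}),
\]
summed over set partitions $\pi$ of $[i]$ into $p+1$ blocks and $\pi'$ of $[j]$ into $q+1$ blocks.
\end{cor}

\begin{proof}
Let $\mathfrak f^\circ$ be the wall-function on $\mathbb{R}_{\leq0}(d,e)$ for the initial functions $(1+x_1)^c$ and $(1+x_2)^b$. The change-of-lattice formula \cite[Section 2]{BLMMR} reads
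\[
1+\sum_{n\geq1}\tau(nd,ne)\,x_1^{nd}x_2^{ne}=(\mathfrak f^\circ)^{g/bc}.
\]
Hence $bc\,\tau(i,j;1)$ is the coefficient of $x_1^ix_2^j$ in $\log\mathfrak f^\circ$. Apply Theorem~\ref{thm:GPS} with $p_w=(-1)^{w-1}c/w$ and $p'_w=(-1)^{w-1}b/w$. The sum of $\varpi(\pi)$ over the set partitions of type $\mu$ is $i!/(|\Aut\mu|\prod_a\mu_a)$, which gives the formula.
\end{proof}

\begin{lem}\label{lem:pos}
The map $\Phi_{\mu,\nu}$ is dominant, so $N(\mu,\nu)>0$.
\end{lem}

\begin{proof}
Take real points with $\xi_a<\eta_r$ for all $a,r$. The Jacobian matrix of the functions $-\mu_a\log Q(\xi_a)$ and $\nu_r\log P(\eta_r)$ is the Laplacian of a complete bipartite graph with positive edge weights $\mu_a\nu_r/(\eta_r-\xi_a)$. Its image is the hyperplane of vectors with coordinate sum zero. In these coordinates, the tangent space of $\mathbb{T}_{\ell,\ell'}$ is the quotient by the span of $(\mu,0)$ and $(0,\nu)$. The hyperplane does not contain $(\mu,0)$, so it surjects onto this quotient.
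\end{proof}

\begin{lem}\label{lem:limit}
As $L\to\infty$, we have $L^{1-\ell'}N\big(L\mu-(1,0,\dots,0),\nu\big)\to N(\mu,\nu)$.
\end{lem}

\begin{proof}
For units $f_1,\dots,f_{\ell+\ell'-2}$ on $U_{\ell,\ell'}$, let $D(f_1,f_2,\dots)$ be the degree of the map they define, or $0$ if it is not dominant. This is the degree of any one of the functions on the general fiber of the others. So, in each argument,
\[
D(f^L)=L\,D(f)\quad\text{and}\quad|D(fh)-D(f)|\leq D(h).
\]
Replacing $\mu$ by $L\mu-(1,0,\dots,0)$ leaves the ratios $Q(\xi_a)/Q(\xi_1)$ unchanged. It replaces each of the $\ell'-1$ ratios $f_r=P(\eta_r)/P(\eta_1)$ by $f_r^Lh_r$, with $h_r$ independent of $L$. Removing the $h_r$ one at a time shows that the new degree is $L^{\ell'-1}N(\mu,\nu)+O(L^{\ell'-2})$.
\end{proof}

\section{Hodge bundles of cyclic covers}\label{sec:hodge}

\subsection{A source of nef bundles}

We use the following fact twice.

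\begin{lem}\label{lem:holder}
Suppose that holomorphic functions $F_n$ converge to $F$ uniformly near a closed disc, and that all zeros of $F$ have order less than $M$. Then the integrals of $|F_n|^{-2/M}$ over the disc are bounded.
\end{lem}

\begin{proof}
Near a zero of $F$ of order $s<M$, the function $F_n$ is a product of $s$ monic linear factors and a function bounded away from zero. Apply H\"older's inequality to the $s$ factors.
\end{proof}

Let $Y$ be a smooth quasi-projective variety and let $M,s\geq2$. Let $T_z(t)$ be a monic polynomial of degree $Ms$ whose coefficients are regular functions of $z\in Y$. Assume that all roots of every $T_z$ have multiplicity less than $M$, and that the general $T_z$ has at least six simple roots. On the space $V_s$ of polynomials of degree at most $s-2$, define
\[
\|R\|_z^2=\int_\C|R(t)|^2\,|T_z(t)|^{-2/M},
\]
where we integrate with respect to area.

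\begin{prop}\label{prop:hodge}
There exist a smooth projective variety $X$, a dense open subset $X^\circ\subset X$, a proper surjective generically finite map $\phi\colon X^\circ\to Y$, and a nef vector bundle $\cF$ on $X$ with $\cF|_{X^\circ}=V_s\otimes\mathcal{O}$, with the following property.

Call a holomorphic map from a disc with coordinate $\epsilon$ to $X$ an \emph{arc} if it sends the punctured disc into a certain fixed dense Zariski open subset of $X^\circ$. If $R(\epsilon)$ is a meromorphic section of $\cF$ along an arc, of order $\nu$ at $\epsilon=0$, then
\begin{equation}\label{eq:order}
\|R(\epsilon)\|=|\epsilon|^{\nu+o(1)}.
\end{equation}
The same holds after pulling back to any smooth projective variety that is generically finite over $X$.
\end{prop}

\begin{proof}
Over a dense open subset of $Y$, the smooth projective models of the curves $w^M=T_z(t)$ form a smooth family of connected curves of genus at least $2$. The $M$-th roots of unity act on this family. One eigenspace of meromorphic $1$-forms consists of the forms $R(t)\,dt/w$ with $R$ rational. Such a form is holomorphic exactly when it is square integrable, which happens exactly when $R\in V_s$. Its $L^2$ norm is a constant multiple of $\|R\|_z$.

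By stable reduction \cite{DM,dJ}, there is a smooth projective $X$, generically finite over a compactification of $Y$, over which the family extends to a family of stable curves. Let $X^\circ$ be the preimage of $Y$. The group action extends to the stable family, and we let $\cF$ be the corresponding direct summand of the Hodge bundle.

The Hodge bundle of a family of stable curves is nef. Indeed, restrict it to a curve in the base, make a finite base change, and normalize the nodes that persist. This exhibits it as an extension of a trivial bundle by Hodge bundles of generically smooth semistable families, and these are nef by Fujita's theorem \cite{Fuj}. Hence $\cF$ is nef.

Consider a nowhere vanishing section of the Hodge bundle along an arc. Its squared $L^2$ norm is bounded below, as one sees by integrating over a compact subset of the smooth locus. It is also $O(\log(1/|\epsilon|))$, because near a node $uv=\epsilon^n$ the form is a bounded multiple of $du/u$. This proves \eqref{eq:order}.

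Finally, by Lemma~\ref{lem:holder}, the norms $\|\cdot\|_z$ are locally uniformly equivalent to a constant norm on $V_s$. By \eqref{eq:order}, the generic identification of $\cF$ with $V_s\otimes\mathcal{O}$ is therefore an isomorphism at the general point of each divisor of $X^\circ$. So it is an isomorphism on all of $X^\circ$.
\end{proof}

\subsection{The two bundles}\label{subsec:two}

From now until the end of Section~\ref{sec:zeros}, fix $i,j\geq2$ and a positive multiple $L$ of $j$. Define weights
\[
\alpha_1=L-1,\qquad\alpha_2=\dots=\alpha_i=L,\qquad A=\textstyle\sum_a\alpha_a=iL-1.
\]
Since $\gcd(A,j)=1$, for $I\subset[i]$ and $J\subset[j]$ we have
\begin{equation}\label{eq:nonres}
j\sum_{a\in I}\alpha_a=A|J|\quad\Longrightarrow\quad(I,J)=(\varnothing,\varnothing)\ \text{ or }\ ([i],[j]).
\end{equation}
This is the only reason for perturbing $\alpha_1$. Lemma~\ref{lem:limit} will undo the perturbation.

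Let $Y$ be the space of $z=(\xi,\eta)\in\C^i\times\C^j$ with $\xi_a\neq\eta_r$ for all $a,r$, modulo affine transformations. Points of the same kind are allowed to collide. We identify $Y$ with the slice $\xi_1=0$, $\eta_1=1$, which is open in $\C^{i+j-2}$. Put
\[
P=\prod_a(t-\xi_a)^{\alpha_a},\qquad P_0=\prod_a(t-\xi_a),\qquad Q=\prod_r(t-\eta_r),\qquad\Psi=\frac{Q^A}{P^j}.
\]
The rational function $\Psi$ has degree $Aj$ and satisfies $\Psi(\infty)=1$.

Let $K=i+j$, choose general $\lambda_1,\dots,\lambda_K\in\C\setminus\{0,1\}$, and put
\[
S=\prod_{n=1}^K\frac{P^j-\lambda_nQ^A}{1-\lambda_n}.
\]
The factors of $S$ have no roots in common with one another or with $PQ$. So every root of $S$ has multiplicity at most $Aj$, and $S$ is squarefree for general $z$. Put $M_1=jLK$ and $M_2=AK$; both exceed $Aj$. Proposition~\ref{prop:hodge} applies to
\[
(T,M,s)=\big((t-\xi_1)^{jK}S,\;M_1,\;i\big)\quad\text{and}\quad(T,M,s)=(S,\;M_2,\;j).
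\]
We obtain nef bundles $\cF_1$ and $\cF_2$, of ranks $i-1$ and $j-1$, on a common variety $X$.

We view $R\in V_i$ as the form $\omega=R\,dt/P_0$, and $R'\in V_j$ as the form $\omega'=R'\,dt/Q$. The two norms then become
\begin{align*}
\|\omega\|^2&=\int_\C\Big|\frac{\omega}{dt}\Big|^2\theta_1(\Psi),
&\theta_1(\psi)&=\prod_n\Big|\frac{1-\lambda_n\psi}{1-\lambda_n}\Big|^{-2/M_1},\\
\|\omega'\|^2&=\int_\C\Big|\frac{\omega'}{dt}\Big|^2\theta_2(\Psi^{-1}),
&\theta_2(\psi)&=\prod_n\Big|\frac{\psi-\lambda_n}{1-\lambda_n}\Big|^{-2/M_2}.
\end{align*}
They are invariant under affine changes of $t$. Both $\theta_1$ and $\theta_2$ are bounded away from zero on bounded sets, and both decay like a negative power of $|\psi|$ at infinity.

\begin{lem}\label{lem:upper}
Along every arc, the forms $\frac{dt}{t-\xi_a}-\frac{dt}{t-\xi_1}$ and $\frac{dt}{t-\eta_r}-\frac{dt}{t-\eta_1}$ have squared norm $O(\log(1/|\epsilon|))$.
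\end{lem}

\begin{proof}
We treat the first form. For the second, exchange the roles of $\xi$ and $\eta$, and of $\Psi$ and $\Psi^{-1}$. Let $\delta=2K/M_1$. For $t_0\in\C$, let $\rho(t_0)$ be its distance to the nearest of the marked points $\xi_a,\eta_r$. Let $\Delta(t_0)$ be the disc with center $t_0$ and radius $\rho(t_0)/2$.

\emph{Step 1.} We claim that the mean of $\theta_1(\Psi)$ over $\Delta(t_0)$ is at most $C\min(1,|\Psi(t_0)|^{-\delta})$, with $C$ independent of $z$ and $t_0$.

On $\Delta(t_0)$ the ratio $|\Psi/\Psi(t_0)|$ lies between two positive constants. So the claim is clear unless $|\Psi(t_0)|$ lies in a fixed compact subset of $(0,\infty)$. Suppose that in this range the means tend to infinity along some sequence. Normalize $t_0=0$ and $\rho(t_0)=1$. Pass to a subsequence along which $\Psi(0)$ converges and all marked points converge in $\PP^1$. Then $\Psi$ converges uniformly on $|t|\leq3/4$ to a rational function $\Psi_\infty$ of degree at most $Aj$.

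If $\Psi_\infty$ is not constant, then the zeros of $\prod_n(1-\lambda_n\Psi_\infty)$ have order at most $Aj<M_1$, and Lemma~\ref{lem:holder} bounds the means. Suppose that $\Psi_\infty$ is constant. Some marked point converges to a point of the unit circle, and the orders of $\Psi$ at all marked points with this limit add up to zero. By \eqref{eq:nonres}, every marked point has this limit. Then $\Psi\to1$, and the means are bounded because $\lambda_n\neq1$. Both cases are contradictory, which proves the claim.

\emph{Step 2.} The function
\[
\varphi(t)=\Big|\frac1{t-\xi_a}-\frac1{t-\xi_1}\Big|^2=\frac{|\xi_a-\xi_1|^2}{|t-\xi_a|^2\,|t-\xi_1|^2}
\]
varies by a bounded factor on each $\Delta(t_0)$. If $|t_0-t|\leq\rho(t)/3$, then $t\in\Delta(t_0)$ and $\rho(t_0)\leq\frac43\rho(t)$. So Fubini's theorem and Step 1 give
\[
\int_\C\varphi\,\theta_1(\Psi)\leq C\int_\C\varphi\,\min(1,|\Psi|^{-\delta}).
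\]

\emph{Step 3.} Along the arc, all $|\xi_a|$, $|\eta_r|$ and $|\xi_a-\eta_r|^{-1}$ are at most $|\epsilon|^{-C}$ for some $C$. The region $|t|\geq2|\epsilon|^{-C}$ contributes $O(1)$ to the last integral. Elsewhere we use $\varphi\leq2|t-\xi_a|^{-2}+2|t-\xi_1|^{-2}$ and treat the two terms alike. For $C'$ large, $|\Psi|\geq|t-\xi_a|^{-1/2}$ on the disc $|t-\xi_a|\leq|\epsilon|^{C'}$. So this disc contributes $O(1)$ to the first term, and the remaining region contributes $O(\log(1/|\epsilon|))$.
\end{proof}

\section{Chern numbers via zeros of a section}\label{sec:zeros}

\subsection{The section}

Define units on $Y$ by
\[
u_a=Q(\xi_a)^{-A},\qquad v_r=P(\eta_r)^{-j},
\]
and let $\zeta$ be the largest of the numbers $|u_a|$ and $|v_r|$. All $u_a$ and $v_r$ are homogeneous of the same degree in $(\xi,\eta)$. Since $\prod_aQ(\xi_a)^{\alpha_a}=\pm\prod_rP(\eta_r)$, we have
\begin{equation}\label{eq:product}
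\prod_a|u_a|^{\alpha_a/A}=\prod_r|v_r|^{1/j}.
\end{equation}
After blowing up $X$, we may assume that $[u:v]$ defines a morphism $X\to\PP^{i+j-1}$. Let $\cN$ be the pullback of $\mathcal{O}(1)$. It is nef, and it is trivialized over $X^\circ$. For sections of $\cF_1\otimes\cN^m$ or $\cF_2\otimes\cN^m$, formula \eqref{eq:order} holds with the norm divided by $\zeta^m$.

Fix integers $m,m'\geq1$ and general vectors $\gamma\in\C^i$ and $\gamma'\in\C^j$, each with coordinate sum $1$. Put
\[
\Sigma=\sum_au_a^m,\qquad w_a=u_a^m-\gamma_a\Sigma,\qquad\omega=\sum_aw_a\frac{dt}{t-\xi_a}.
\]
Define $\omega'=\sum_rw'_r\frac{dt}{t-\eta_r}$ in the same way from $v$, $m'$ and $\gamma'$. We have $\sum_aw_a=\sum_rw'_r=0$, so $P_0\,\omega/dt\in V_i$ and $Q\,\omega'/dt\in V_j$. Moreover $w_a=O(\zeta^m)$ and $w'_r=O(\zeta^{m'})$. By Lemma~\ref{lem:upper} and \eqref{eq:order}, the pair $\sigma=(\omega,\omega')$ has no poles on $X$. It is therefore a regular section of
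\[
\mathcal{E}=(\cF_1\otimes\cN^m)\oplus(\cF_2\otimes\cN^{m'}),
\]
a bundle of rank $i+j-2=\dim X$.

Let $\pi$ and $\pi'$ be set partitions of $[i]$ and $[j]$, with $\ell$ and $\ell'$ blocks. The locus in $Y$ where the points collide exactly according to $\pi$ and $\pi'$ is a copy of $U_{\ell,\ell'}$. On it, $P$ and $Q$ have the tuples of multiplicities
\[
\alpha_\pi=\Big(\sum_{a\in B}\alpha_a\Big)_{B\in\pi}\quad\text{and}\quad\mu_{\pi'}.
\]
Write $\Phi_{\pi,\pi'}$ for the map $\Phi_{\alpha_\pi,\mu_{\pi'}}$, and write $\gamma_I=\sum_{a\in I}\gamma_a$. Let $E_{\pi,\pi'}\subset\mathbb{T}_{\ell,\ell'}$ be the set of points $([q_B],[p_{B'}])$ with
\[
[q_B^{-Am}]_{B\in\pi}=\big[\gamma_B/|B|\big]_{B\in\pi}\quad\text{and}\quad[p_{B'}^{-jm'}]_{B'\in\pi'}=\big[\gamma'_{B'}/|B'|\big]_{B'\in\pi'}.
\]
It has $(Am)^{\ell-1}(jm')^{\ell'-1}$ elements. Since $\gamma$ and $\gamma'$ are general, and by Lemma~\ref{lem:pos}, we may assume the following.
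\begin{enumerate}
\item[(G1)] For nonempty $I$ we have $\gamma_I\neq0$, and $\gamma_I/|I|\neq\gamma_B/|B|$ whenever $I\subsetneq B$. The same holds for $\gamma'$.
\item[(G2)] Each $\Phi_{\pi,\pi'}$ is finite and \'etale over a neighborhood of $E_{\pi,\pi'}$.
\end{enumerate}

\subsection{Zeros in the interior}

Over $X^\circ$, the section $\sigma$ is pulled back from a section of a trivial bundle on $Y$, which we also call $\sigma$.

\begin{lem}\label{lem:interior}
The zeros of $\sigma$ on $Y$ are the points of the sets $\Phi_{\pi,\pi'}^{-1}(E_{\pi,\pi'})$. Each such zero has multiplicity $\varpi(\pi)\varpi(\pi')$.
\end{lem}

\begin{proof}
On the stratum of $(\pi,\pi')$, let $u_B$ be the common value of the $u_a$ with $a\in B$. The form $\omega$ vanishes exactly when its residues $|B|u_B^m-\gamma_B\Sigma$ do. This is equivalent to $[u_B^m]_B=[\gamma_B/|B|]_B$. The same applies to $\omega'$, which proves the first statement.

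Let $z$ be a zero. Choose $a_B\in B$ for each $B\in\pi$, and put $\delta_a=\xi_a-\xi_{a_B}$ for $a\in B$. By partial fractions, near $z$ the coefficients of $P_0\,\omega/dt$ generate the same ideal as the contour integrals of $(t-\xi_{a_B})^l\omega$ around the clusters $B$. Up to a constant, these are the moments
\[
\sum_{a\in B}w_a\delta_a^l\qquad(B\in\pi,\ 0\leq l<|B|).
\]
The moments with $l=0$ add up to zero, so we omit one of them. Do the same for $\omega'$. By (G2), the remaining $\ell+\ell'-2$ zeroth moments restrict to local coordinates on the stratum.

For $1\leq l<|B|$, consider the forms $\sum_{a\in B}w_a(z)\delta_a^l$ in the $|B|-1$ variables $\delta_a$, $a\neq a_B$. Here $w_a(z)=\Sigma(z)\,(\gamma_B/|B|-\gamma_a)$ and $\Sigma(z)\neq0$. Suppose that these forms have a nontrivial common zero. Group the indices according to the nonzero values taken by $\delta_a$. By the Vandermonde determinant, the sum of $w_a(z)$ over each group vanishes. Each group is a nonempty proper subset of $B$, so this contradicts (G1).

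Thus the initial forms of our $i+j-2$ equations have no nontrivial common zero. The multiplicity is then the product of their degrees \cite[Corollary 12.4]{Ful}, which is $\varpi(\pi)\varpi(\pi')$.
\end{proof}

\subsection{No zeros on the boundary}

\begin{lem}\label{lem:boundary}
The section $\sigma$ does not vanish on $X\setminus X^\circ$.
\end{lem}

\begin{proof}
Suppose that it does, and take an arc through such a zero. By \eqref{eq:order}, we obtain a sequence in $Y$ with no convergent subsequence, along which $\|\omega\|/\zeta^m$ and $\|\omega'\|/\zeta^{m'}$ tend to $0$. These ratios are invariant under affine transformations, so we may rescale each configuration to have $\zeta=1$.

Let $\rho_a$ be the distance from $\xi_a$ to the nearest $\eta_r$. Pass to a subsequence along which all $Q(\xi_a)^{-1}$ and $P(\eta_r)^{-1}$ converge in $\C$, and all ratios $|\xi_a-\xi_{a'}|/\rho_a$ converge in $[0,\infty]$. Declare $a\sim a'$ if this ratio tends to $0$. This is an equivalence relation, and $u_a/u_{a'}\to1$ when $a\sim a'$. Let $\pi$ be the resulting partition of $[i]$, and define a partition $\pi'$ of $[j]$ in the same way.

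Call $a$ \emph{active} if $u_a$ has a nonzero limit, and call $r$ active if $v_r$ has a nonzero limit. Since $\zeta=1$, some index is active.

Suppose that $a$ is active, and let $B$ be its block. For a small fixed $\delta>0$, the annulus
\[
\delta\rho_a\leq|t-\xi_a|\leq2\delta\rho_a
\]
eventually surrounds exactly the marked points $\xi_{a'}$ with $a'\in B$. It also stays at distance at least $\delta\rho_a/2$ from all marked points. On this annulus $|Q(t)|\leq C|Q(\xi_a)|$. If $\eta_r$ is nearest to $\xi_a$, then for every $a'$
\[
|\eta_r-\xi_{a'}|\leq|t-\xi_{a'}|+2\rho_a\leq C|t-\xi_{a'}|,
\]
so $|P(\eta_r)|\leq C|P(t)|$. Hence $|\Psi|\leq C|v_r|/|u_a|$ is bounded on the annulus, and $\theta_1(\Psi)$ is bounded away from zero there. The residue theorem and the Cauchy--Schwarz inequality now give
\[
\Big|\sum_{a'\in B}w_{a'}\Big|\leq C\|\omega\|\longrightarrow0.
\]
In the limit we therefore have
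\begin{equation}\label{eq:limiteq}
|B|\,u_B^m=\gamma_B\Sigma\quad\text{for every active block }B.
\end{equation}
In particular $\Sigma\neq0$ in the limit. Summing \eqref{eq:limiteq} over the active blocks gives $\gamma_I=1$, where $I$ is the set of active indices in $[i]$. By (G1), $I=[i]$.

The same argument, with $\Psi^{-1}$ in place of $\Psi$, applies if some $r\in[j]$ is active. So all indices on one side are active. By \eqref{eq:product} and $\zeta=1$, so are all indices on the other side. Thus \eqref{eq:limiteq} and its analogue for $v$ hold for all blocks.

Now move the points in each block of $\pi$ and $\pi'$ to one chosen point of that block. This changes every difference $\xi_a-\eta_r$ by a factor tending to $1$. We obtain a sequence in $U_{\ell,\ell'}$ whose image under $\Phi_{\pi,\pi'}$ converges to a point of $E_{\pi,\pi'}$. By (G2), a subsequence converges in $U_{\ell,\ell'}$. The corresponding subsequence of the original configurations converges in $Y$ to the same point, a contradiction.
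\end{proof}

\subsection{The Chern numbers}

Define
\[
I_{p,q}=\int_Xc_{i-1-p}(\cF_1)\,c_{j-1-q}(\cF_2)\,c_1(\cN)^{p+q}
\]
for $0\leq p<i$ and $0\leq q<j$, and put $I_{p,q}=0$ otherwise. These numbers depend on $L$.

\begin{prop}\label{prop:chern}
As $L\to\infty$ through multiples of $j$,
\[
\frac{k}{i!\,j!\,\deg\phi}\cdot\frac{I_{p,q}}{A^p\,(jL)^q}\longrightarrow\kappa_{p,q}.
\]
\end{prop}

\begin{proof}
The top Chern number of $\mathcal{E}$ is $\sum_{p,q}I_{p,q}\,m^pm'^q$. By Lemma~\ref{lem:boundary} and the projection formula for localized top Chern classes \cite[Proposition 14.1]{Ful}, it also equals $\deg\phi$ times the number of zeros of $\sigma$ on $Y$, counted with multiplicity. By Lemma~\ref{lem:interior}, this number is
\[
\sum_{\pi,\pi'}\varpi(\pi)\varpi(\pi')\,N(\alpha_\pi,\mu_{\pi'})\,(Am)^{\ell-1}(jm')^{\ell'-1}.
\]
This holds for all $m,m'\geq1$, so we may compare coefficients. If the block containing $1$ is listed first, then $\alpha_\pi=L\mu_\pi-(1,0,\dots,0)$. The claim follows from Lemma~\ref{lem:limit} and Corollary~\ref{cor:kappa}.
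\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
For $n=1$, the claim follows from Corollary~\ref{cor:kappa} and Lemma~\ref{lem:pos}. For general $n$, expand the right side of \eqref{eq:conv}. Every contribution to $c^pb^q$ has sign $(-1)^{i+j-p-q}$, so nothing cancels. The support of each product is a Minkowski sum of $n$ lattice rectangles, equal to $\{0,\dots,i-n\}\times\{0,\dots,j-n\}$.
\end{proof}

The other two parts rely on the following theorem.

\begin{thm}[{Ross--Toma \cite[Proposition 3.1]{RT}}]\label{thm:RT}
Let $W$ be a smooth projective variety of dimension $D\geq2$, and let $E$ be a nef vector bundle of rank $D-2$ on $W$. Then the form $(h,h')\mapsto\int_Wc_{D-2}(E)\,h\,h'$ on $H^{1,1}(W,\mathbb{R})$ has at most one positive eigenvalue.
\end{thm}

Ross and Toma prove that there is exactly one positive eigenvalue when $E$ is an ample $\mathbb{R}$-twisted bundle. The nef case follows by twisting with a small ample class and passing to the limit. The use of products with projective spaces below is also taken from \cite{RT}.

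If $i=1$, then $\tau(1,j;1)=\frac1b\binom bj$ by \cite{BLMMR}. This polynomial has only real zeros, so (2) and (3) follow from Newton's inequalities. The case $j=1$ is symmetric. We therefore assume $i,j\geq2$ and use the notation of Section~\ref{sec:zeros}.

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
Let $W=X\times\PP^p\times\PP^q$, with hyperplane classes $h_1$ and $h_2$. The bundle
\[
E=\cF_1(h_1)\oplus\cF_2(h_2)\oplus\cN^{\oplus(p+q-2)}
\]
is nef of rank $\dim W-2$. For $s,s'\geq0$ with $s+s'\leq2$, we have
\[
\int_Wc_{\mathrm{top}}(E)\,h_1^s\,h_2^{s'}\,c_1(\cN)^{2-s-s'}=I_{p-s,\,q-s'}.
\]
So the Gram matrix of $h_1,h_2,c_1(\cN)$ is the matrix \eqref{eq:matrix} with $I$ in place of $\kappa$. By Theorem~\ref{thm:RT}, it has at most one positive eigenvalue. The rescaling in Proposition~\ref{prop:chern} changes this matrix by a positive scalar and a diagonal congruence. Having at most one positive eigenvalue is a closed condition, so the first claim follows as $L\to\infty$.

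The diagonal entries of \eqref{eq:matrix} are nonnegative, so its three principal $2\times2$ minors are at most $0$. These are the three log-concavity statements.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(3)]
For positive integers $m$ and $m'$, put $J_l=\sum_{p+q=l}I_{p,q}\,m^pm'^q$. Let $l\geq1$ and $W=X\times\PP^{l+1}$, with hyperplane class $h$. The bundle
\[
E=\cF_1(mh)\oplus\cF_2(m'h)\oplus\cN^{\oplus(l-1)}
\]
is nef of rank $\dim W-2$. The Gram matrix of $h$ and $c_1(\cN)$ is
\[
\begin{pmatrix}J_{l-1}&J_l\\J_l&J_{l+1}\end{pmatrix}.
\]
Its entries are nonnegative, so Theorem~\ref{thm:RT} gives $J_l^2\geq J_{l-1}J_{l+1}$. This inequality is homogeneous in $(m,m')$. By continuity it therefore holds for all positive real $m$ and $m'$. Take $m=\beta/A$ and $m'=\beta'/(jL)$, and let $L\to\infty$ using Proposition~\ref{prop:chern}.
\end{proof}

\section{Final remarks}

\subsection{Non-real zeros}

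Log-concavity here is not explained by real zeros. For $\nu=(1,1,1)$, $(2,1)$ and $(3)$, counting the tropical curves of \cite{GPS} gives $N((1^5),\nu)=360$, $160$ and $81$. So the coefficient of $c^4$ in $\tau(5,3;1)$ is
\[
\tfrac12b^2-\tfrac23b+\tfrac9{40},
\]
which has discriminant $-1/180$.

\subsection{The non-coprime case}

By Theorem~\ref{thm:main}(1), after setting $g=c=b$ the terms $\tau(i,j;n)g^n$ for consecutive $n$ contribute to each power of $b$ with opposite signs. This cancellation is why our argument does not reach $\tau^{b,b}(i,j)$ for $k>1$.

We expect Theorem~\ref{thm:coprime} to hold without the hypothesis on $\gcd(i,j)$. It does hold on the central ray, where the formula of \cite[Conjecture 7]{ERS}, proved in \cite{BLMMR}, gives
\[
\tau^{b,b}(i,i)=\frac b{i!}\prod_{l=1}^{i-1}\big(i(b-1)^2+b-l\big).
\]
Each quadratic factor is positive at $b=0$ and nonpositive at $b=1$. So it has two positive zeros, and Newton's inequalities apply.

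\end{document}
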